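\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{The Brill-Noether curve and the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ortega's theorem that a natural correspondence on the
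Brill-Noether curve $W^1_{a+2}(C)$ of a general curve $C$ of genus $2a+1$
defines a Prym-Tyurin variety isomorphic to $JC$, whose exponent is a Catalan
number. The endomorphism induced by the correspondence is read off from the
zeros of a single determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a general smooth complex projective curve of genus $g=2a+1$, with
$a\geq 2$. Its pencils of minimal degree form a smooth curve $W:=W^1_{a+2}(C)$,
the {\it Brill-Noether curve}. In genus 5, Serre duality is a fixed point free
involution of $W$ whose Prym variety is $JC$ (\cite{ma}). Ortega (\cite{o})
extended this fact to every odd genus. The purpose of this paper is to give a
short proof of her result.
\vspace{.2cm}

An abelian subvariety $P$ of the Jacobian of a curve $X$ is called a
{\it Prym-Tyurin variety of exponent $e$} for $X$ if the principal polarization
$\Theta_X$ restricts on $P$ to $e$ times a principal polarization. For
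$L,L'\in W$, consider the multiplication map
$$
\mu_{L,L'}: H^0(L)\otimes H^0(\omega_C\otimes L'^{-1})\lra
H^0(\omega_C\otimes L\otimes L'^{-1}),
$$
and let $\gamma(L)$ be the locus of those $L'$ for which $\mu_{L,L'}$ is not
injective. This is a correspondence on $W$, and it induces an endomorphism
$\gamma$ of $JW$.

\begin{thm}[Ortega]\label{main}
For a general curve $C$ of genus $2a+1$, the abelian subvariety
$P:=\im(1-\gamma)\subset JW$ is a Prym-Tyurin variety for $W$ of exponent
$$
e=\frac{(2a)!}{a!\,(a+1)!},
$$
and it is isomorphic to $JC$ as a principally polarized abelian variety.
\end{thm}

The proof in \cite{o} has two parts. The first produces an embedding
$j:JC\ra JW$ of exponent $e$ from the cohomology class of $W$; it was later
adapted to Prym-Brill-Noether curves by Tarasca (\cite[\S 4]{t}). The
difficulty lies in the second part, which identifies $P$ with $j(JC)$. It rests
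on the theorem of Ciliberto, Harris and Teixidor i Bigas (\cite{cht}) on the
rationally determined endomorphisms of the kernel of the sum map
$$
\sigma: JW\lra JC,\qquad \sum n_i[L_i]\longmapsto \bigotimes L_i^{n_i},
$$
where $[L]$ denotes $L$ regarded as a point of $W$. That theorem leaves two
possibilities for $P$. One of them is excluded by means of the genus of $W$
(\cite{eh}), Castelnuovo's formula for secant planes, and an identity between
the resulting numbers. We replace the whole second part by a formula.

\begin{thm}\label{formula}
For every curve $C$ of genus $2a+1$ satisfying the Petri condition,
$$
1-\gamma=j\circ\sigma .
$$
\end{thm}

Since $\sigma$ is surjective, this gives $P=j(JC)$ at once. To prove the
formula we compose $\mu_{L,L'}$ with evaluation at $g-1$ points of $C$. As $L'$
varies, the determinant of the composition is a section of a line bundle on $W$
which does not depend on $L$. It vanishes on $\gamma(L)$ and on a translate of
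the theta divisor, except at the point $[L]$. This missing point accounts for
the $1$ in $1-\gamma$.
\vspace{.2cm}

Section 2 proves the first part, essentially as in \cite{o} and \cite{t}. The
new argument is Lemma \ref{key}, and both theorems are proved in Section 3. The
maps $\mu_{L,L'}$ were considered earlier by Farkas and Ortega
(\cite[\S 4]{fo}), and the determinantal equation of the theta divisor that we
use is classical. As in \cite{o}, the points of $\gamma(L)$ are counted as
those of a degeneracy locus (see Remark \ref{secants}). Section 4 is a
complement, not used in the earlier sections. There we deduce from a theorem of
H.~Larson that the correspondence is reduced for general $C$, so that
Theorem \ref{main} also holds if $\gamma$ is understood set-theoretically.

\section{The Brill-Noether curve and its Jacobian}

Let $C$ be a curve of genus $g=2a+1$ satisfying the Petri condition: for every
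line bundle $L$ on $C$, the multiplication map
$H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\ra H^0(\omega_C)$ is injective. This
holds for general $C$ (\cite{g}). We denote the image of this map by $H_L$. Set
$A:=\Pic^{a+2}(C)$ and fix an Abel-Jacobi embedding $C\subset A$. We use the
following standard facts of Brill-Noether theory.

\begin{itemize}
\item[(a)] If $L$ has degree $d$ and $h^0(L)=r+1$, then $W^r_d(C)$ is smooth at
$L$, with tangent space $H_L^{\perp}\subset H^0(\omega_C)^*=H^1(\cO_C)$
(\cite[IV, \S 4]{acgh}).
\item[(b)] The cohomology classes of $W$ and $C$ in $A$ are
$\theta^{2a}/(a!\,(a+1)!)$ and $\theta^{2a}/(2a)!$, where $\theta$ is the class
of a theta divisor (\cite[VII, \S 4]{acgh}). Thus $W$ is homologous to $eC$.
\item[(c)] Let $E\ra F$ be a map of vector bundles on an irreducible projective
variety, with $E^*\otimes F$ ample. Then its degeneracy loci of positive
expected dimension are non-empty and connected. The locus $W\subset A$ is of
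this form, with expected dimension $1$ (\cite[\S\S 1--2]{fl}).
\end{itemize}

Let $L\in W$. By Riemann-Roch, a line bundle of degree $a+1$ with $h^0\geq2$
has $h^0h^1\geq 2(a+1)>g$, which the Petri condition forbids. Applying this to
$L(-p)$ for $p\in C$, we see that $L$ is base point free and
$$
h^0(L)=2,\qquad h^0(\omega_C\otimes L^{-1})=a,\qquad \dim H_L=2a=g-1 .
$$
By (a) and (c), $W$ is a smooth irreducible curve.

Let $\Theta\subset A$ be a translate of $W^0_{g-1}(C)$. The map
$$
\lambda: JC\lra \Pic^0(A),\qquad x\longmapsto \cO_A\big((\Theta+x)-\Theta\big)
$$
does not depend on the translate. It is an isomorphism, whose inverse is
restriction to $C$ (\cite[Lemma 11.3.1]{bl}). We define
$$
j:JC\lra JW,\qquad j(x):=\lambda(x)|_W .
$$

\begin{lem}\label{embedding}
The map $\sigma$ is surjective, $j$ is an embedding, and
$j^*\Theta_W\equiv e\,\Theta_C$.
\end{lem}

\begin{proof}
We first recall why $H_1(W,\ZZ)\ra H_1(A,\ZZ)$ is surjective, a remark due to
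Fulton and Lazarsfeld. Otherwise its image would lie in a proper subgroup of
finite index, and the preimage of $W$ in the corresponding connected \'etale
covering of $A$ would be disconnected. This contradicts (c), because ampleness
is preserved by finite pull-back.

Tensoring this surjection with $\RR/\ZZ$ gives $\sigma$, which is therefore
surjective. Applying $\Hom(-,\RR/\ZZ)$ gives the restriction map
$\Pic^0(A)\ra \Pic^0(W)$, which is therefore injective. So $j$ is an embedding.

For a curve $X$, the principal polarization of
$\Pic^0(X)=H^1(X,\RR)/H^1(X,\ZZ)$ is given by the cup product. By (b),
$$
\int_W\alpha\wedge\beta=e\int_C\alpha\wedge\beta
\qquad\text{for all }\alpha,\beta\in H^1(A,\ZZ).
$$
Hence the polarization of $\Pic^0(A)$ pulled back from $JW$ is $e$ times the
one pulled back from $JC$. Pulling back by $\lambda$ gives the last assertion.
\end{proof}

\section{The correspondence and the theta divisor}

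Off the diagonal $\Delta\subset W\times W$, the source and the target of
$\mu_{L,L'}$ both have dimension $2a$. After choosing a Poincar\'e bundle,
these maps form, by Grauert's theorem, a map $\mu$ of vector bundles of rank
$2a$ on $(W\times W)\setminus\Delta$. For all $L,L'\in W$, the base-point-free
pencil trick gives
\begin{equation}\label{trick}
\ker\mu_{L,L'}\simeq H^0(\omega_C\otimes L^{-1}\otimes L'^{-1}).
\end{equation}
So the locus where $\mu_{L,L'}$ is not injective is closed in $W\times W$, and
it misses $\Delta$ by the Petri condition. Therefore $\det\mu=0$ defines an
effective divisor $\Gamma$ on $W\times W$ disjoint from $\Delta$. In particular
$\Gamma$ contains no fiber of either projection. The divisor $\gamma(L)$ is the
restriction of $\Gamma$ to $\{L\}\times W$, and it does not contain $[L]$.

Let $B=b_1+\dots+b_{2a}$ be a sum of $g-1$ distinct points of $C$. We say that
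$B$ is {\it adapted} to $L\in W$ if the evaluation map
$H_L\ra H^0(\omega_C|_B)$ is an isomorphism. Since $\dim H_L=2a$, a general $B$
is adapted to a given $L$. Set
$$
\Theta_L:=\{N\in A\mid H^0(\omega_C\otimes L\otimes N^{-1}(-B))\neq0\}.
$$
By Riemann-Roch, $\Theta_L$ is the translate of $W^0_{g-1}(C)$ by $L(-B)$.

\begin{lem}\label{key}
For each $B$ there is a line bundle $\cN_B$ on $W$ such that
$$
\cO_W\big(\gamma(L)-[L]\big)\otimes\cO_A(\Theta_L)|_W\simeq\cN_B
$$
for every $L\in W$ to which $B$ is adapted.
\end{lem}

\begin{proof}
We first show that $W$ meets $\Theta_L$ transversally at $L$. As $B$ is adapted
to $L$, we have $H^0(\omega_C)=H_L\oplus H^0(\omega_C(-B))$. So
$H^0(\omega_C(-B))$ is spanned by a single form $\eta\notin H_L$. By (a),
applied to the point $\omega_C(-B)$ of $W^0_{g-1}(C)$, the point $L$ is a
smooth point of $\Theta_L$ with tangent hyperplane $\eta^\perp$. This
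hyperplane does not contain the line $T_LW=H_L^\perp$. Thus $\Theta_L|_W$ is a
divisor on $W$ in which $[L]$ has multiplicity one.

Fix a line bundle $\cM$ on $C\times W$ whose restriction to $C\times\{L'\}$ is
$\omega_C\otimes L'^{-1}$. Let $E$ be its direct image on $W$, a vector bundle
of rank $a$, and let $\cM_i:=\cM|_{\{b_i\}\times W}$. Multiplying sections and
evaluating on $B$ gives a map
$$
\delta: H^0(L)\otimes E\lra\bigoplus_{i=1}^{2a}L|_{b_i}\otimes\cM_i
$$
of vector bundles of rank $2a$, defined on all of $W$. The bundle $L$ enters
the source and the target only through the constant vector spaces $H^0(L)$ and
$L|_{b_i}$. Hence $\det\delta$ is a section of
$$
\cN_B:=(\det E)^{-2}\otimes\cM_1\otimes\dots\otimes\cM_{2a},
$$
which is independent of $L$. It remains to prove that
\begin{equation}\label{zeros}
\divi(\det\delta)=\gamma(L)+\Theta_L|_W-[L].
\end{equation}

At the point $[L]$, the map $\delta$ is the composition of the isomorphisms
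$$
H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\lra H_L\lra H^0(\omega_C|_B).
$$
So both sides of \eqref{zeros} have multiplicity zero there.

On $W\setminus\{L\}$ we have a factorization $\delta=\ev\circ\,\mu$ into maps
of vector bundles of rank $2a$, where the fiber of $\ev$ at $L'$ is
$$
H^0(\omega_C\otimes L\otimes L'^{-1})\lra
H^0(\omega_C\otimes L\otimes L'^{-1}|_B).
$$
The divisor of $\det\mu$ is $\gamma(L)$ by definition. Since
$H^1(\omega_C\otimes L\otimes L'^{-1})=0$ for $L'\neq L$, the cokernel of $\ev$
is the first higher direct image of the family
$\omega_C\otimes L\otimes L'^{-1}(-B)$ of line bundles of degree $g-1$. Its
Fitting ideal, which is generated by $\det\ev$, defines the pull-back of the
reduced divisor $W^0_{g-1}(C)$; this is the usual determinantal description of
the theta divisor (\cite[IV, \S\S 3--4]{acgh}). So $\det\ev$ cuts out
$\Theta_L$ on $W\setminus\{L\}$, and \eqref{zeros} follows.
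\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Given $L_1,L_2\in W$, choose $B$ adapted to both. The divisor $\Theta_{L_1}$ is
the translate of $\Theta_{L_2}$ by $L_1\otimes L_2^{-1}$, so Lemma \ref{key}
gives
$$
(1-\gamma)([L_1]-[L_2])=\cO_A(\Theta_{L_1}-\Theta_{L_2})|_W
=j(L_1\otimes L_2^{-1})=j\sigma([L_1]-[L_2]).
$$
The classes $[L_1]-[L_2]$ generate $JW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{formula} and the surjectivity of $\sigma$, we have $P=j(JC)$.
By Lemma \ref{embedding}, $j:JC\ra P$ is an isomorphism, and it carries
$\Theta_C$ to a principal polarization $\Xi$ of $P$ with
$\Theta_W|_P\equiv e\,\Xi$.
\end{proof}

\begin{rem}\label{secants}
In \cite[Lemma 3.1]{o} the points of $\gamma(L)$ are counted through the scheme
of secant divisors, that is, of $D\in C^{(2a-4)}$ with
$\omega_C\otimes L^{-1}(-D)\in W$. The isomorphism \eqref{trick} holds for
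families of bundles $L'$ over any base, so this scheme is the projectivized
kernel of $\mu$ over $W\setminus\{L\}$. When it is finite, as it is in
\cite{o}, the map $\mu$ has corank at most one and the scheme is isomorphic to
$\{\det\mu=0\}$. So the two ways of counting agree.
\end{rem}

\section{The multiplicities of the correspondence}

We finally check that, on a general curve, one gets the same correspondence by
ignoring multiplicities. We use H.~Larson's smoothness theorem for splitting
loci, in the infinitesimal form in which it is proved (\cite[Theorem 1.2,
item (1) following it, and \S 4]{l}).

\begin{thm}[Larson]\label{larson}
Let $f:C\ra\PP^1$ be a general covering of given degree and genus. For every
line bundle $M$ on $C$, the map $H^1(\cO_C)\ra\Ext^1(f_*M,f_*M)$, which sends a
first order deformation of $M$ to its direct image, is surjective.
\end{thm}

\begin{prop}
For a general curve $C$ of genus $2a+1$, the divisor $\Gamma$ is reduced.
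\end{prop}

\begin{proof}
As $\Gamma$ contains no fiber, it suffices to find one $L$ with $\gamma(L)$
reduced. Coverings of degree $a+2$ and genus $g$, up to automorphisms of
$\PP^1$, depend on $2g+2(a+2)-5=3g-2$ parameters. Those for which
Theorem \ref{larson} fails depend on at most $3g-3$, so a general $C$ carries
only finitely many of them. Choose $L\in W$ defining a covering $f$ for which
the theorem holds.

Let $L'\in\gamma(L)$, and set $M:=\omega_C\otimes L'^{-1}$ and $V:=f_*M$. The
bundle $V$ has rank $a+2$, with $h^0(V)=a$ and $h^1(V)=2$. Moreover
$h^1(V(1))=0$, since $L'\neq L$. Hence $V=\cO(-2)^{\oplus2}\oplus V'$, where
$V'$ has rank $a$, degree $0$, and summands of degree at least $-1$. By
\eqref{trick}, $H^0(V'(-1))\simeq\ker\mu_{L,L'}\neq0$, so $V'$ is not trivial.
On the other hand, Theorem \ref{larson} gives
$$
2a+1\geq\dim\Ext^1(V,V)=2a+\dim\Ext^1(V',V').
$$
This forces $V'=\cO(1)\oplus\cO^{\oplus(a-2)}\oplus\cO(-1)$. In particular
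$\ker\mu_{L,L'}$ is a line, spanned by a section $s$ of $M\otimes L^{-1}$.

By Theorem \ref{larson} again, there is a first order deformation
$M_\varepsilon$ of $M$ whose direct image has as its class a generator of the
summand $\Ext^1(\cO(1),\cO(-1))$ of $\Ext^1(V,V)$. Cup product with this class
is zero on $H^0(V)$, because $H^1(\cO(-1))=0$. Thus all sections of $M$ extend
to $M_\varepsilon$, which by (a) and Serre duality means that
$\omega_C\otimes M_\varepsilon^{-1}$ is a tangent vector to $W$ at $L'$. On
$H^0(V(-1))$ the cup product is an isomorphism $H^0(\cO)\ra H^1(\cO(-2))$, so
$s$ does not extend to $M_\varepsilon\otimes L^{-1}$.

Now let $t$ be a local parameter of $W$ at $L'$, and let $m$ be the
multiplicity of $L'$ in $\gamma(L)$. In suitable local bases, the restriction
of $\mu$ to $\{L\}\times W$ is the diagonal matrix with entries
$1,\dots,1,t^m$. If $m\geq2$, then $s$ extends to an element of
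$$
\ker\big(H^0(L)\otimes H^0(M_\varepsilon)\ra H^0(L\otimes M_\varepsilon)\big)
\simeq H^0(M_\varepsilon\otimes L^{-1}),
$$
which we have just excluded. Hence $m=1$.
\end{proof}

\end{document}
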